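\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\imm}{\looparrowright}
\newcommand{\into}{\hookrightarrow}
\newcommand{\xican}{\xi_{\mathrm{can}}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

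\title[Links of singularities and plumbed immersions]{A short proof of Tanabe's theorems on links of surface singularities and plumbed immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanabe computed the Wu and Smale-type invariants of two families of immersions into 5-space: the links of isolated surface singularities in $\C^3$, and Kinjo's immersions associated with Dynkin diagrams. We prove both theorems with one linear homotopy, which deforms the differential of the immersion to a map factoring through the 3-sphere. We also give direct proofs of his two applications.
\end{abstract}

\maketitle

\section{Introduction}

An isolated surface singularity in $\C^3$ has a link $K$, which lies in a small sphere $S^5_\epsilon$ and bounds the Milnor fiber $F$. This paper concerns two problems solved by Tanabe \cite{Tan24}; see also his thesis \cite{Tan25}.

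\begin{problem}
Find the regular homotopy class of the inclusion $f\colon K\into S^5_\epsilon$.
\end{problem}

By the work of Wu \cite{Wu64} and Saeki--Sz\H{u}cs--Takase \cite{SST02}, an immersion of a closed connected oriented 3-manifold into $\R^5$ with trivial normal bundle is determined up to regular homotopy by two invariants. The \emph{Smale-type invariant} $i$ is an integer which can be read off from a Seifert surface. The \emph{Wu invariant} $c_\tau$ is a second cohomology class which depends on a parallelization $\tau$, and it is the one that requires an argument. Tanabe's answer uses parallelizations adapted to the canonical contact structure $\xican$ of $K$. All terms are defined in \S\S\ref{sec:sing}--\ref{sec:wu}.

\begin{maintheorem}[Tanabe]\label{main1}
For every isolated surface singularity in $\C^3$ and every almost contact parallelization $\tau$ of $(K,\xican)$,
\[
(c_\tau(f),i(f))=\Bigl(0,\ \frac32\bigl(\sigma(F)-\alpha(K)\bigr)\Bigr)\in H^2(K;\Z)\times\Z .
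\]
\end{maintheorem}

The link of a simple singularity also bounds the plumbing $X(G)$ along a Dynkin diagram $G$. Kinjo \cite{Kin15} immersed $X(G)$ into $\R^4$. For types $A$ and $D$, she computed the Smale invariant of the resulting immersion of $S^3$, the universal cover of $M(G)=\partial X(G)$. Her numbers agree up to sign with those that N\'emethi--Pint\'er \cite{NP15} found for the links, and Pint\'er \cite{Pin18} asked for a direct relation. Let $j\colon\R^4\into\R^5$ be the standard inclusion.

\begin{problem}
Find the regular homotopy class of Kinjo's immersion of $M(G)$, followed by $j$, and compare it with that of $f$.
\end{problem}

\begin{maintheorem}[Tanabe]\label{main2}
Let $G$ be a Dynkin diagram of type $A$, $D$ or $E$, with vertex set $V(G)$. Let $g\colon M(G)\imm\C^2$ be the restriction of any immersion $X(G)\imm\C^2$, and let $\xi_g$ be its field of complex tangent lines. For every almost contact parallelization $\tau$ of $(M(G),\xi_g)$,
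\[
(c_\tau(j\circ g),i(j\circ g))=\Bigl(0,\ \frac32\bigl(-\#V(G)-\alpha(M(G))\bigr)\Bigr)\in H^2(M(G);\Z)\times\Z .
\]
\end{maintheorem}

In \cite[\S5]{Tan24} the two Wu invariants are shown to vanish by separate arguments. For $f$, a Gysin sequence transfers the invariant to $\SO(5)/\U(2)$, where Kasuya \cite{Kas16} had studied contact embeddings. For $j\circ g$, three more Gysin sequences express it through the Poincar\'e dual of $\U(2)$ in $\SO(4)$. The parallelizations are obtained from Kasuya's theorem on $c_1$. For $M(G)$ this step also requires a model of $g$ made of totally real spheres, and an identification of $\xi_g$ with $\xican$ up to homotopy.

Our proof needs none of these steps. In both cases the frame $(v_1,v_2,v_3)$ given by the differential is joined by a line segment to a frame $(R,v_2,Jv_2)$, where $R$ and $J$ are defined on all of $\R^5$. Such frames are parametrized by a space homotopy equivalent to $S^3$, and $H^2(S^3;\Z)=0$. This is Proposition~\ref{key}. The parallelizations are given by explicit formulas.

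The notion of almost contact parallelization, and the idea of using complex tangencies, are Tanabe's. Our $S^3$ is the fiber of the projection $V_{5,3}\to\SO(5)/\U(2)$ in his first argument. What we add is that working in this fiber removes the cohomology computations and covers the second theorem as well. As in his paper, the values of $i$ come from substituting a nonsingular Seifert surface into the definition.

We also reprove his two applications without using the main theorems. The immersions $f$ and $j\circ g$ are regularly homotopic (Theorem~\ref{thm:reg}), and Kinjo's immersions of $S^3$ have Smale invariant $(\#\Gamma\cdot(\#V(G)+1)-1,\,0)$, where $\Gamma=\pi_1(M(G))$ (Theorem~\ref{thm:smale}).

\subsection*{Organization}
Sections \ref{sec:sing} and \ref{sec:inv} recall the immersions and the invariants. Section~\ref{sec:wu} proves the vanishing criterion, and \S\ref{sec:main} contains the main theorems and the applications. No result of \cite{Tan24} is used. Manifolds and immersions are smooth, and $J_0$ denotes multiplication by $\sqrt{-1}$ on $\C^n$.

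\section{Surface singularities and their immersions}\label{sec:sing}

\subsection{Links}\label{sec:links}
Let $h\colon(\C^3,0)\to(\C,0)$ be holomorphic with an isolated critical point. For $0<\delta\ll\epsilon\ll1$, put
\[
K=h^{-1}(0)\cap S^5_\epsilon,\qquad F=h^{-1}(\delta)\cap B^6_\epsilon .
\]
The first intersection is transverse, so $dh$ trivializes the normal bundle of $K$ in $S^5_\epsilon$. The fiber $F$ has the complex orientation, and $\partial F$ is identified with $K$ by the isotopy $h^{-1}(t)\cap S^5_\epsilon$, $0\le t\le\delta$ \cite{Mil68}.

We remove a point $q\notin K\cup\partial F$ and identify $(B^6_\epsilon\setminus q,\ S^5_\epsilon\setminus q)$ with $(\R^6_+,\R^5)$. By general position, immersions of a 3-manifold into $\R^5$ and into $S^5_\epsilon$ have the same regular homotopy classification, so the choice of $q$ does not matter.

At a point $z\in S^5_\epsilon$, put
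\begin{equation}\label{eq:sphere}
\eta_z=\Bigl\{v\in\C^3 : \sum_k\bar z_kv_k=0\Bigr\},\qquad R_z=J_0z .
\end{equation}
Then $T_zS^5_\epsilon=\eta_z\oplus\R R_z$, and $\eta$ is the standard contact structure. The canonical contact structure of $K$ is the complex line field $\xican=TK\cap J_0TK$. Since $T_zK=\ker dh_z\cap T_zS^5_\epsilon$, we have
\begin{equation}\label{eq:xican}
(\xican)_z=\ker dh_z\cap\eta_z=T_zK\cap\eta_z .
\end{equation}
It carries the complex orientation and the coorientation given by the standard contact form. Thus a vector of $TK$ is positively transverse to $\xican$ exactly when its $R$-component is positive.

\subsection{Plumbed manifolds}
Let $X(G)$ be the plumbing along $G$ of disk bundles over $S^2$ with Euler number $-2$, and let $M(G)$ be its oriented boundary. The manifold $X(G)$ is homotopy equivalent to a wedge of $\#V(G)$ two-spheres. Its intersection matrix is minus the Cartan matrix, so $\sigma(X(G))=-\#V(G)$.

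Let $\hat g\colon X(G)\imm\C^2$ be any immersion and $g=\hat g|_{M(G)}$. We define $\xi_g\subset TM(G)$ by
\[
dg(\xi_g)=dg(TM(G))\cap J_0\,dg(TM(G)),
\]
with the complex orientation and either coorientation. The immersion $g_G$ and the plane field $\xi'_{\mathrm{can}}$ of \cite[\S4.3]{Tan24} are $g$ and $\xi_g$ for one particular $\hat g$. As $g$ is a two-sided hypersurface, $j\circ g$ has trivial normal bundle.

\section{Immersions of oriented 3-manifolds}\label{sec:inv}

Let $M$ be a closed connected oriented 3-manifold and $f\colon M\imm\R^5$ an immersion.

\subsection{Wu invariant}
Let $V_{5,3}$ be the space of linearly independent triples in $\R^5$, which deformation retracts onto the Stiefel manifold. A parallelization $\tau=(e_1,e_2,e_3)$ of $M$ gives a map
\[
\phi_{\tau,f}=(df(e_1),df(e_2),df(e_3))\colon M\to V_{5,3}.
\]

\begin{definition}[\cite{Wu64}, {\cite[\S3]{SST02}}]
The \emph{Wu invariant} of $f$ is $c_\tau(f)=\phi_{\tau,f}^*\Sigma$, where $\Sigma$ is a fixed generator of $H^2(V_{5,3};\Z)\cong\Z$.
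\end{definition}

\subsection{Smale-type invariant}
Suppose that $f$ has trivial normal bundle. Put $\alpha(M)=\dim_{\Z_2}(T\otimes\Z_2)$, where $T$ is the torsion subgroup of $H_1(M;\Z)$, and let $X$ be a compact oriented 4-manifold with $\partial X=M$. Saeki--Sz\H{u}cs--Takase \cite[\S5]{SST02} define $i(f)$ by either of two formulas, which they prove to be equal and to depend only on the regular homotopy class of $f$:
\begin{align*}
i(f)&=\tfrac32\bigl(\sigma(X)-\alpha(M)\bigr)+\tfrac12\#\Sigma^{1,1}(u)\\
    &=\tfrac32\bigl(\sigma(X)-\alpha(M)\bigr)+\tfrac12\bigl(3t(w)-3l(w)+L(f)\bigr).
\end{align*}
Here $u\colon X\to\R^5$ and $w\colon X\to\R^6_+$ are generic extensions of $f$, nonsingular near $M$, with $w^{-1}(\R^5)=M$. The terms $\#\Sigma^{1,1}(u)$ and $t(w)$ count cusps and triple points. The terms $l(w)$ and $L(f)$ are linking numbers of the singular set of $w$ and of the double point set of $f$.

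An immersion has no cusps, even after a small generic perturbation, and an embedding has no singular or multiple points. Hence
\begin{equation}\label{eq:i}
i(f)=\tfrac32\bigl(\sigma(X)-\alpha(M)\bigr)
\end{equation}
whenever $f$ extends to an immersion $X\imm\R^5$ or to a neat embedding $X\into\R^6_+$.

\section{Vanishing of the Wu invariant}\label{sec:wu}

\begin{definition}[{\cite[\S4.2]{Tan24}}]
Let $\xi$ be an oriented and cooriented plane field on $M$. A parallelization $(e_1,e_2,e_3)$ is \emph{almost contact} if $e_1$ is positively transverse to $\xi$ and $(e_2,e_3)$ is a positive basis of $\xi$.
\end{definition}

\begin{example}
Such a parallelization exists as soon as $\xi$ has a nowhere zero section. By \eqref{eq:xican}, the complex line $(\xican)_z$ is spanned by the cross product $(\partial_1h,\partial_2h,\partial_3h)(z)\times\bar z$. If $(n_1,n_2)\in\C^2$ is the unit normal of $g$, then $dg(\xi_g)$ is spanned by $(-\bar n_2,\bar n_1)$. So neither main theorem is vacuous.
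\end{example}

\begin{proposition}\label{key}
Let $\eta\subset T\R^5$ be a hyperplane field with a complex structure $J$, and let $R$ be a vector field transverse to $\eta$. Let $f\colon M\imm\R^5$ be an immersion and $\tau=(e_1,e_2,e_3)$ an almost contact parallelization of $(M,\xi)$. Suppose that at every point
\begin{itemize}
\item[(a)] $df$ maps $\xi$ onto a complex line of $\eta$, preserving orientation;
\item[(b)] $df(e_1)\in\eta+\R_{\ge0}R$.
\end{itemize}
Then $c_\tau(f)=0$.
\end{proposition}

\begin{proof}
Write $v_k=df(e_k)$, evaluate $R$ and $J$ along $f$, and put
\[
\phi_t=\bigl((1-t)v_1+tR,\ \ v_2,\ \ (1-t)v_3+tJv_2\bigr),\qquad 0\le t\le1 .
\]
By (a), $v_3=av_2+bJv_2$ with $b>0$, so the last two vectors form a basis of $df(\xi)\subset\eta$ for every $t$. By (b), the first vector lies outside $\eta$ when $t>0$. Hence $\phi_t$ is a homotopy in $V_{5,3}$ from $\phi_0=\phi_{\tau,f}$ to $\phi_1=(R,v_2,Jv_2)$.

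Let $E=\{(y,v) : y\in\R^5,\ v\in\eta_y\setminus0\}$. The map $\phi_1$ is the composite
\[
M\xrightarrow{\ (f,\,v_2)\ }E\xrightarrow{\ (y,v)\,\mapsto\,(R_y,\,v,\,J_yv)\ }V_{5,3}.
\]
Since $E$ is a bundle over $\R^5$ with fiber $\R^4\setminus0$, it is homotopy equivalent to $S^3$. Thus $H^2(E;\Z)=0$, and $c_\tau(f)=\phi_1^*\Sigma=0$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{On Main Theorem \ref{main1}}

\begin{proof}[Proof of Main Theorem \ref{main1}]
On $S^5_\epsilon\setminus q\cong\R^5$, take $\eta$ and $R$ from \eqref{eq:sphere}, and $J=J_0|_\eta$. Condition (a) holds by \eqref{eq:xican}. Condition (b) holds because $e_1$ has positive $R$-component. So $c_\tau(f)=0$ by Proposition~\ref{key}. The value of $i(f)$ is \eqref{eq:i} for the embedding $F\subset B^6_\epsilon\setminus q\cong\R^6_+$.
\end{proof}

\subsection{On Main Theorem \ref{main2}}

\begin{proof}[Proof of Main Theorem \ref{main2}]
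On $\R^5=\C^2\times\R$, take the constant fields $\eta=\C^2\times0$ and $R=(0,1)$, and $J=J_0$. Condition (a) is the definition of $\xi_g$. Condition (b) holds because $d(j\circ g)(e_1)\in\eta$. So $c_\tau(j\circ g)=0$ by Proposition~\ref{key}. The value of $i(j\circ g)$ is \eqref{eq:i} for the immersion $j\circ\hat g\colon X(G)\imm\R^5$, since $\sigma(X(G))=-\#V(G)$.
\end{proof}

\subsection{Applications}

The Milnor fiber of a simple singularity of type $G$ is diffeomorphic to $X(G)$ \cite{Bri68}. Tanabe obtains the next statement, for the identification he constructs, by comparing complete invariants \cite[\S6.3]{Tan24}. We compare the fillings instead. Simply connected fillings and the vanishing of $\pi_2(\SO(5))$ were already used to control the Wu invariant in \cite[\S3]{SST02}.

\begin{theorem}\label{thm:reg}
Any two immersions of $X(G)$ into $\R^5$ are regularly homotopic. Consequently, if $M(G)$ is identified with $K$ through any diffeomorphism $X(G)\cong F$, then $f$ and $j\circ g$ are regularly homotopic.
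\end{theorem}

\begin{proof}
Together with the positive unit normal, the differential of an immersion $X(G)\imm\R^5$ is an oriented trivialization of $TX(G)\oplus\R$. Two such trivializations differ by a map $X(G)\to\GL_5^+(\R)$. This map is null-homotopic, because $X(G)$ has the homotopy type of a wedge of two-spheres and $\pi_2(\SO(5))=0$. So the two differentials are homotopic through fiberwise injective bundle maps. In positive codimension this implies regular homotopy, by Hirsch's theorem \cite{Hir59}.

The inclusion $\partial F\subset S^5_\epsilon$ extends to an embedding $F\into S^5_\epsilon$, obtained by pushing $F$ outward along Milnor's vector field \cite[Lemma 5.9 and Theorem 5.11]{Mil68}. Choose $q$ outside its image, apply the first assertion to this embedding and $j\circ\hat g$, and restrict to the boundary.
\end{proof}

\begin{remark}
It follows that $c_\tau(j\circ g)=0$ also when $\tau$ is almost contact for $\xican$, or for the plane field $\xi_{g'}$ of any other immersion $\hat g'\colon X(G)\imm\C^2$. Theorem~\ref{thm:reg} and Main Theorem~\ref{main1} also give $i(j\circ g)$ from the half-space formula for $i$ alone.
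\end{remark}

For the second application, identify $\R^4$ with $\HH$, oriented by $(1,\qi,\qj,\qk)$. The group $\pi_3(\SO(4))\cong\Z\oplus\Z$ has the basis $[\lambda],[\rho]$, where $\lambda(x)y=xy$ and $\rho(x)y=xyx^{-1}$. For an immersion $u\colon S^3\imm\R^4$, choose a transverse field $n$ such that
\[
\Phi_u(x)=\bigl(n(x),du(x\qi),du(x\qj),du(x\qk)\bigr)\in\GL_4^+(\R).
\]
The standard embedding gives $\Phi=\lambda$, and the Smale invariant is $\Omega(u)=[\Phi_u]-[\lambda]$.

We follow the orientation convention of \cite{Kin15}. Thus Kinjo's immersion $\bar g$ is the boundary of an orientation-preserving immersion $\kappa\colon-X(G)\imm\R^4$ of the plumbing with weights $+2$. Let $\Gamma\subset S^3$ be the finite subgroup of type $G$, and $p\colon S^3\to\Gamma\backslash S^3=-M(G)$ the covering.

\begin{theorem}\label{thm:smale}
We have $\Omega(\bar g\circ p)=\bigl(\#\Gamma\cdot(\#V(G)+1)-1,\ 0\bigr)$. The first entry is $n^2-1$, $4n^2+12n-1$, $167$, $383$, $1079$ for $A_{n-1}$, $D_{n+2}$, $E_6$, $E_7$, $E_8$, respectively.
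\end{theorem}

These values are due to Kinjo for types $A$ and $D$, and to Tanabe for type $E$. His proof, which he credits to Pint\'er, combines the degree count below with the computations of \cite{NP15}. We replace the latter by the $\SU(2)$-structure of a holomorphic 2-form, a device that goes back to Seade \cite{Sea82}.

\begin{proof}
Make $\HH$ complex by right multiplication by $\qi$, with coordinates $s+\qj t$. Then $\Gamma$ acts on the left as a subgroup of $\SU(2)$. Let $Y$ be the minimal resolution of $\Gamma\backslash B^4$. With its complex orientation it is $X(G)$. We give it the opposite orientation, which is the one induced by $(1,\qi,\qj,\qk)$, so that $Y=-X(G)$.

The invariant form $ds\wedge dt$ defines a meromorphic 2-form on $Y$ whose divisor is supported on the exceptional $(-2)$-curves. By adjunction, this divisor has intersection number zero with each of them, so it is zero by definiteness. The form is therefore holomorphic and nowhere zero. Together with a Hermitian metric equal to the flat one near $\partial Y$, it reduces the structure group of $TY$ to $\SU(2)=S^3$. Thus $TY$ is a bundle of right $\HH$-lines, and near $\partial Y$ its scalar multiplication is the right multiplication of $\HH$.

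Since $Y$ has the homotopy type of a 2-complex and $S^3$ is 2-connected, there is an $\HH$-linear isometric trivialization $\theta\colon TY\to\HH$. The maps $d\kappa$ and $\theta$ differ by a map $Y\to\GL_4^+(\R)$, which is null-homotopic because $\pi_2(\SO(4))=0$. Let $\nu$ be the outward unit normal of $\partial Y$, and put $m=\theta(\nu)\colon\partial Y\to S^3$. Then
\[
\Phi_{\bar g\circ p}\simeq d\kappa(\nu,\nu\qi,\nu\qj,\nu\qk)\circ p\simeq(m,m\qi,m\qj,m\qk)\circ p=\lambda\circ m\circ p .
\]
By the Poincar\'e--Hopf theorem, $\deg m=\chi(Y)=\#V(G)+1$, and $\deg p=\#\Gamma$. This proves the formula. The listed values follow from $\#\Gamma=n,\ 4n,\ 24,\ 48,\ 120$.
\end{proof}

\end{document}
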